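\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Av}{Av}

\title{Lower Bounds for (almost) Consistent Signal Estimation\\
from Arbitrary Quantized Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consistent estimates of $K$-sparse signals in the unit ball of $\bb R^N$,
computed from $M$ scalar quantized Gaussian projections, have a worst-case
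error in $O(\frac KM\log\frac{NM}{K^2})$. The lower bound known for all sensing
matrices is $\Omega(K/M)$, which leaves room for a better design to remove the
factor $\log(N/K)$. We show that no design does so if it tolerates corrupted
bits as well as the Gaussian one. For any matrix and any thresholds, an error
$O(\rho)$ under a fraction $\rho$ of corrupted bits requires
$M\gtrsim\frac K\rho\log\frac NK$, up to a power of $\log(1/\rho)$, once $K$
exceeds such a power. The previous bound was the sum
$K\log\frac NK+\frac K\rho$. This determines the complexity of robust
quantized compressed sensing up to logarithms of the accuracy alone.
For strict consistency, we prove the bound $\Omega(\frac KM\log\frac NK)$ for
matrices with flat rows and arbitrary thresholds, and for arbitrary normalized
matrices under uniform dithering. Finally, we show that strict consistency
cannot obey this bound in full generality: for $K=2$, a structured matrix
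reaches accuracy $\epsilon$ with $(\log N+1/\epsilon)\,\epsilon^{-o(1)}$ rows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A regular scalar quantizer compares its input with a list of thresholds. Every
non-adaptive acquisition system made of linear measurements and of such
quantizers, each with finitely many levels, can therefore be written as
\begin{equation}
\label{eq:model}
\bs q(\bs x)=\sign(\bs A\bs x-\bs\tau)\in\{\pm1\}^M,
\qquad \bs A\in\bb R^{M\times N},\quad \bs\tau\in\bb R^M,
\end{equation}
where a measurement compared with several thresholds occupies several rows. In
Quantized Compressed Sensing (QCS), the signal belongs to the set
$\cl K=\Sigma_K\cap\bb B^N$ of $K$-sparse vectors of the unit ball. An estimate
is \emph{consistent} if it has the same quantized image as the signal, and
\emph{almost consistent} if the two images differ in few positions.

Random designs are well understood. For Gaussian projections followed by a
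dithered uniform quantizer, Jacques~\cite{J} proved that all consistent
estimates have error $O(\frac KM\log\frac{MN}{K^{3/2}})$, and that a fraction
$\rho$ of inconsistent observations adds a bias nearly proportional to $\rho$.
Similar guarantees hold for one-bit quantizers~\cite{JLBB,OR,DM}, and efficient
algorithms attain them up to logarithms~\cite{MM1,MM2,CY}. In these results,
accuracy $\epsilon$ costs about $\frac K\epsilon\log\frac NK$ measurements or
more.

Much less is known about the best design. Counting the cells of a hyperplane
arrangement shows that the error is always
$\Omega(K/M)$~\cite{GVT,JLBB,BJKS,CY}. Together with a count of the supports,
this gives~\cite{ABK}
\begin{equation}
\label{eq:counting}
M=\Omega\big(K\log\tfrac NK+\tfrac K\epsilon\big).
\end{equation}
Thus the two costs are added in the lower bound and multiplied in the upper
bound. The logarithm in the latter comes from a union bound, as pointed out
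in~\cite{J}, so one may hope to avoid it by design. Acharya, Bhattacharyya and
Kamath asked for the true complexity~\cite[Open Problem~2]{ABK}.

This paper makes three contributions, stated precisely in Sec.~\ref{sec:main}.
First, and mainly, we prove a lower bound on the error of almost consistent
estimation that holds for \emph{every} pair $(\bs A,\bs\tau)$. In the regime of
proportional inconsistency, it shows that the product is the right answer, and
that Gaussian projections are optimal up to a power of $\log(1/\epsilon)$.
Second, a short entropy argument gives the product bound under strict
consistency for two large classes of designs. Third, for $2$-sparse signals and
strict consistency, we build a matrix that nearly attains the
sum~\eqref{eq:counting}. We do not settle the case of strict consistency with
$K\geq3$ and an unrestricted design.

Sec.~\ref{sec:discussion} relates these results to earlier work.
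Sec.~\ref{sec:proofs} contains the proofs, except for that of the key
Lemma~\ref{lem:key}, which is given in Appendix~\ref{app}.

\paragraph*{Conventions:} Vectors and matrices are in bold, and $\bs a_i$ is the
$i^{\rm th}$ row of $\bs A$. The norm $\|\cdot\|$ is Euclidean, $\sign0=1$, and
$\ii^2=-1$. Logarithms and the Shannon entropy $H$ are in base $e$. The letters
$c,C$ denote positive absolute constants that may change between occurrences. We
write $L:=\log(eN/K)$.

\section{Main Results}
\label{sec:main}

Let $d(\bs x,\bs x')$ be the number of positions where $\bs q(\bs x)$ and
$\bs q(\bs x')$ differ. For multilevel quantizers, this is the
$\ell_1$-distance between the vectors of level indices. Following~\cite{J}, we
study
$$
\cl E^r(\bs A,\bs\tau):=\sup\{\|\bs x-\bs x'\|:\ \bs x,\bs x'\in\cl K,\
d(\bs x,\bs x')\leq r\}.
$$
If an adversary may alter $\lceil r/2\rceil$ bits, every decoder has a
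worst-case error of at least $\cl E^r/2$. Counting cells, and cutting a segment
into pieces, give $\cl E^r=\Omega((K+r)/M)$ for $M\geq K+r$. Our main result
brings the ambient dimension into this bound.

\begin{theorem}[Almost consistent vectors -- arbitrary designs]
\label{thm:main}
Let $1\leq K\leq N$ and $0<r\leq M$. For every $\bs A\in\bb R^{M\times N}$ and
$\bs\tau\in\bb R^M$,
$$
\cl E^r(\bs A,\bs\tau)\ \geq\
\min\Big\{\frac14,\ \frac{c\,G}{\log^{20}(eM/r)}\cdot\frac rM\Big\},
\qquad
G:=\min\Big\{\Big(\frac{KL}{r}\Big)^{1/10},\ K^{1/6}\Big\}.
$$
The bound is witnessed by two vectors supported in one common set of $K$
indices.
\end{theorem}
\begin{proof}
See Sec.~\ref{sec:packing} and Sec.~\ref{sec:sparse}.
\end{proof}

The smallest conceivable error, of order $r/M$, is thus out of reach until $r$
is almost as large as $KL$. Gaussian projections reach it at about that point.
To state this, fix $B\geq13$ and let $M^*(\rho)$ be the least $M$ for which
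some design satisfies $\cl E^{\rho M}(\bs A,\bs\tau)\leq B\rho$.

\begin{corollary}[Complexity under proportional inconsistency]
\label{cor:main}
There are $c_B,C_B>0$, depending only on $B$, such that for
$0<\rho\leq1/(8B)$ and $C_B\log^{C}(1/\rho)\leq K\leq N$,
$$
\frac{c_B}{\log^{C}(1/\rho)}\cdot\frac K\rho\log\frac{eN}K
\ \leq\ M^*(\rho)\ \leq\ C\,\frac K\rho\log\frac{eN}{K\rho}.
$$
The upper bound is attained with a Gaussian matrix and Gaussian thresholds.
\end{corollary}
\begin{proof}
See Sec.~\ref{sec:sparse}.
\end{proof}

Only the lower bound is new. For $K=\sqrt N$ and $\rho=1/\log N$, for instance,
it gives $M^*=K(\log N)^{2-o(1)}$, whereas~\eqref{eq:counting} gives $K\log N$.
Theorem~\ref{thm:main} is also informative at lower levels of corruption. For
$r=K\geq L$, it exceeds $K/M$ by the factor $L^{1/10}$, up to a power of
$\log(eM/K)$.

\begin{remark}
The lower bounds for the model~\eqref{eq:model} also hold for one-bit
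compressed sensing without thresholds, where signals have unit norm. Indeed,
send $\bs x\in\cl K$ to the $(K+1)$-sparse unit vector in the direction of
$(\bs x,1)$. The last column of the matrix then acts as $-\bs\tau$, and
\begin{equation}
\label{eq:lift}
\sin\angle\big((\bs x,1),(\bs x',1)\big)
=\frac{\|(\bs x,1)\wedge(\bs x',1)\|}{\|(\bs x,1)\|\,\|(\bs x',1)\|}
\geq\tfrac12\|\bs x-\bs x'\|.
\end{equation}
\end{remark}

We turn to strict consistency. Let $\cl E_\delta(\bs A,\bs\xi)$ be the supremum
of $\|\bs x-\bs x'\|$ over pairs in $\cl K$ having the same image under
$\bs x\mapsto\lfloor(\bs A\bs x+\bs\xi)/\delta\rfloor$. This is the quantity
bounded from above in~\cite{J} for Gaussian $\bs A$.

\begin{theorem}[Consistent vectors -- flat or dithered designs]
\label{thm:strict}
Let $N\geq CK$ and $M\geq K$.

(a) If $\|\bs a_i\|_\infty^2\leq\mu\|\bs a_i\|^2/N$ for all $i$, with
$\mu\geq1$, and if $K\geq C\mu\log(eM/K)$, then
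$\cl E^0(\bs A,\bs\tau)\geq c\min\{1,KL/M\}$ for every $\bs\tau$.

(b) If $\sum_i\|\bs a_i\|^2\leq MN$ and each $\xi_i$ is uniform on
$[0,\delta]$, then for every $0<\eta<1$ we have
$\cl E_\delta(\bs A,\bs\xi)\geq\min\{1,c\,\eta\,\delta KL/M\}$ with probability
at least $1-\eta$.
\end{theorem}
\begin{proof}
See Sec.~\ref{sec:strict}.
\end{proof}

Part (a) covers all $\pm1$ matrices, with $\mu=1$. By part (b), no matrix with
the energy of a Gaussian one removes the factor $\log(N/K)$ from the model
of~\cite{J}. Our last result shows that the product formula nevertheless fails
in general. Here signs take the three values $0,\pm1$, as in~\cite{ABK}; one
such sign is obtained from the two rows $\pm\bs a_i$.

\begin{theorem}[Consistent vectors -- a design for $K=2$]
\label{thm:two}
For $N\geq2$ and $0<\epsilon\leq1$, there is a matrix $\bs A$ with
$$
M\leq\big(\log N+\tfrac1\epsilon\big)\exp\big(C\sqrt{\log(2/\epsilon)}\big)
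$$
rows such that any two $2$-sparse unit vectors $\bs x,\bs x'$ for which
$\bs A\bs x$ and $\bs A\bs x'$ have the same signs satisfy
$\|\bs x-\bs x'\|\leq\epsilon$.
\end{theorem}
\begin{proof}
See Sec.~\ref{sec:two}.
\end{proof}

This matches~\eqref{eq:counting} up to the factor $\epsilon^{-o(1)}$. A
Gaussian matrix needs $\Omega(\epsilon^{-1}\log N)$ rows for the same task,
since in each of $\lfloor N/2\rfloor$ disjoint coordinate planes it
independently misses a given arc of length $2\epsilon$ with probability
$(1-2\epsilon/\pi)^M$.

\section{Discussion}
\label{sec:discussion}

To our knowledge, \eqref{eq:counting} was the best lower bound for arbitrary
designs, with or without corruption. Recent lower bounds concern random
designs. Dirksen, Mendelson and Stollenwerk~\cite{DMS} treat two-sided
embeddings by Gaussian hyperplanes. Chen, Mazumdar and Yuan~\cite{CMY} treat
approximately sparse signals under sub-Gaussian matrices, and they obtain the
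rate $K/M$, up to a logarithm, for exactly sparse ones.

There is a natural plan for reaching the sum~\eqref{eq:counting}: find the
support with sparse rows, as in group testing, and estimate the coefficients
with about $K/\epsilon$ further rows. Bounds of the form
$\tilde O({\rm poly}(K)\log N+K/\epsilon)$ were announced on this basis
in~\cite{GNJN,ABK}. Flodin, Gandikota and Mazumdar~\cite{FGM} report that
these arguments are flawed, their second stage needing an additional factor
$\log(N/K)$. The last assertion of Theorem~\ref{thm:main} shows that, for
robust schemes, no choice of second stage repairs the plan. The lower bound
persists when the decoder is given $K$ indices containing the support.

Sparse rows are also the reason why Theorem~\ref{thm:main} is harder than
Theorem~\ref{thm:strict}. The latter is proved by adding a small vector on new
coordinates and observing that few bits react. A sparse row with threshold zero
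detects such a vector however small it is. For a general design, we therefore
let the two signals differ on coordinates where both are already large. This
creates a circularity. The direction $\bs x'-\bs x$ should be nearly parallel
to the hyperplanes passing close to $\bs x$, but putting its coordinates into
the support of $\bs x$ changes these hyperplanes.

We resolve this in two steps. The direction is chosen first, so that it nearly
vanishes on the rows whose response can be predicted from little information.
This uses an energy-versus-entropy argument of the kind used in correlation
rounding~\cite{RT}. The point $\bs x$ is then moved away from the remaining
hyperplanes by maximizing the product of its distances to them. Avoiding
hyperplanes by optimization goes back to Bang~\cite{Bang}; see~\cite{GKP} and
its references for the use of this product. We penalize the maximization in the
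manner of Ekeland~\cite{Ek} and make it sparse by Maurey's sampling
method~\cite{Pi}. The main technical point is that these two operations can be
alternated over all scales, with no assumption on the entries of $\bs A$.

The entropy estimate behind Theorem~\ref{thm:strict} is related to classical
rate computations for dithered quantizers~\cite{ZF}. Theorem~\ref{thm:two} is
inspired by the covering families of Gargano, K\"orner and Vaccaro~\cite{GKV}
and of Alon and Alweiss~\cite{AA}, which exploit the first and last positions
where two words differ. We use extreme positions in many directions, supplied
by Behrend's lattice spheres~\cite{Be}.

Two limitations should be kept in mind. The powers of $\log(1/\rho)$ in
Corollary~\ref{cor:main} are large, so its gain over~\eqref{eq:counting} is
asymptotic. Also, for $r$ much smaller than $KL$, Theorem~\ref{thm:main} does
not meet the Gaussian upper bound, and we have no reason to think that the
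exponent $1/10$ is sharp.

\section{Proofs}
\label{sec:proofs}

\subsection{Almost Consistent Pairs Built from a Finite Set}
\label{sec:packing}

Sparsity plays no role in the following statement, which implies
Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop}
There is an absolute constant $\ell_0\geq100$ with the following property. Let
$0<\epsilon,\theta\leq1$ and $\ell\geq\max\{\ell_0,\log\frac1{\theta\epsilon}\}$.
Let $\cl U$ be a finite set of unit vectors with
$$
\log\#\cl U\geq\max\{20,\ \epsilon M/\theta^3\}.
$$
Then, for every design $(\bs A,\bs\tau)$, there are distinct
$\bs u,\bs u'\in\cl U$ and a vector $\bs x$ with $\|\bs x\|\leq\frac12$, all
three in the span of one set of at most $\ell^{84}\theta^{-6}$ elements of
$\cl U$, such that
$$
d\big(\bs x,\ \bs x+\epsilon(\bs u-\bs u')\big)\leq\ell^6\,\theta\epsilon M.
$$
\end{proposition}

The constants $C$ below do not depend on $\ell_0$, which is taken large enough
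with respect to them. Let $\bs U$ be uniform on $\cl U$ and set
$$
D:=\ell^{41}\theta^{-3},\qquad n:=\lceil8\ell D^2\rceil .
$$

\paragraph{Step 1: truncating the rows.} Let
$$
\sigma_i:=\inf\big\{\sigma>0:\
\bb E\min\{\scp{\bs a_i}{\bs U}^2/\sigma^2,\ D^2\}\leq1\big\}.
$$
If $\sigma_i>0$, the expectation equals $1$ at $\sigma=\sigma_i$. If
$\sigma_i=0$, then $\bb P[\scp{\bs a_i}{\bs U}\neq0]\leq D^{-2}$. Put
$\bar a_i(\bs u)=\scp{\bs a_i}{\bs u}$ when
$|\scp{\bs a_i}{\bs u}|\leq D\sigma_i$, and $\bar a_i(\bs u)=0$ otherwise. In
both cases,
\begin{equation}
\label{eq:trunc}
\bb E\,\bar a_i(\bs U)^2\leq\sigma_i^2,\qquad
\bb P[\bar a_i(\bs U)\neq\scp{\bs a_i}{\bs U}]\leq D^{-2}.
\end{equation}

\paragraph{Step 2: choosing candidate directions.} Let $\bs F(\bs u)$ be the
concatenation of $\bs u$ and of the numbers
$\bar a_i(\bs u)/(\sigma_i\sqrt M)$ for which $\sigma_i>0$. Writing
$\bs F=\bs F(\bs U)$, we have $\bb E\|\bs F\|^2\leq2$. Set
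$\lambda=40/\log\#\cl U$. Among the finitely many partitions of $\cl U$, take
one maximizing $\bb E\|\bb E[\bs F|Y]\|^2-\lambda H(Y)$, where $Y$ is the part
containing $\bs U$. Comparison with the trivial partition gives
$H(Y)\leq\frac1{20}\log\#\cl U$. Comparison with a refinement, together with
Pythagoras' theorem, gives
\begin{equation}
\label{eq:pin}
\bb E\big\|\bb E[\bs F|Y,Z]-\bb E[\bs F|Y]\big\|^2\leq\lambda H(Z)
\quad\text{for every function $Z$ of $\bs U$.}
\end{equation}
Let $\bs U'$ be a conditionally independent copy of $\bs U$ given $Y$. By
Fano's inequality,
$\bb P[\bs U'=\bs U]\leq(H(Y)+\log2)/\log\#\cl U\leq\frac1{10}$.

Draw $n$ independent copies $(\bs u_j,\bs u_j')$ of $(\bs U,\bs U')$ and set
$$
s_i^2:=\frac1n\sum_{j=1}^n
\big(\scp{\bs a_i}{\bs u_j}^2+\scp{\bs a_i}{\bs u'_j}^2\big).
$$
Call row $i$ \emph{typical} if $s_i^2\geq\sigma_i^2/2$ and, for all $y\geq0$,
\begin{equation}
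\label{eq:dkw}
\tfrac1n\#\{j:|\scp{\bs a_i}{\bs u_j-\bs u_j'}|\geq y\}
\leq\bb P\big[|\scp{\bs a_i}{\bs U-\bs U'}|\geq y\big]+\tfrac1D .
\end{equation}
The first condition fails with probability at most $e^{-n/(8D^2)}$, by
Chernoff's bound for variables in $[0,D^2]$ with mean $1$. The second fails with
probability at most $2e^{-2n/D^2}$, by the Dvoretzky--Kiefer--Wolfowitz
inequality~\cite{Ma}. Both numbers are at most $e^{-\ell}\leq\theta\epsilon$.
By Markov's inequality, we can fix the $n$ pairs so that at most
$4\theta\epsilon M$ rows are not typical, and so that $\bs u_j\neq\bs u_j'$ for
at least half of the indices $j$.

\paragraph{Step 3: choosing the point.} Let $I$ be the set of typical rows with
$s_i>0$. A row with $s_i=0$ is orthogonal to all $\bs u_j-\bs u_j'$, so the
proposition holds with $\bs x=\bs 0$ if $I$ is empty. Assume it is not. We write
$\Av f_i:=\frac1M\sum_{i\in I}f_i$ and, for $i\in I$,
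$$
b_i(\bs x):=\frac{\scp{\bs a_i}{\bs x}}{s_i},\qquad
z_i(\bs x):=\frac{\scp{\bs a_i}{\bs x}-\tau_i}{s_i},\qquad
\bar b_i(\bs u):=\frac{\bar a_i(\bs u)}{s_i}.
$$
By~\eqref{eq:trunc} and typicality,
\begin{equation}
\label{eq:b}
|\bar b_i|\leq\sqrt2D,\qquad\bb E\,\bar b_i(\bs U)^2\leq2,\qquad
\bb P[\bar b_i(\bs U)\neq b_i(\bs U)]\leq D^{-2}.
\end{equation}

Let $V$ be the span of the $2n$ vectors $\bs u_j,\bs u_j'$. A \emph{move} is a
pair $w=(\bs\alpha,\bs y)\in\bb R^{\cl U}\times V$. Its displacement and its
truncated responses are the linear functions
$$
\bs h(w):=\bs y+\sum_{\bs u}\alpha_{\bs u}\bs u,\qquad
v_i(w):=b_i(\bs y)+\sum_{\bs u}\alpha_{\bs u}\bar b_i(\bs u).
$$
Given weights $\omega:\cl U\to[1,\infty)$, we define a norm on moves by
\begin{equation}
\label{eq:norm}
\|w\|_\omega:=\|\bs h(w)\|+\big(\Av v_i(w)^2\big)^{1/2}
+\frac{\theta}{\sqrt n}\max_{i\in I}|v_i(w)|
+\theta\sum_{\bs u}\omega(\bs u)|\alpha_{\bs u}|.
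\end{equation}
The key lemma provides one point from which \emph{every} move of small norm
meets few hyperplanes. Its strength lies in the small factor $\theta$ in the
last two terms.

\begin{lemma}
\label{lem:key}
There are weights $\omega$ with $\bb E\,\omega(\bs U)\leq5\ell$, and a vector
$\bs x$ in the span of $V$ and of at most $n$ elements of $\cl U$, such that
$\|\bs x\|\leq\frac12$, no $z_i(\bs x)$ vanishes, and, for all moves $w$ and all
$t\geq0$,
\begin{equation}
\label{eq:key}
\Av\min\Big\{1,\frac{|v_i(w)|+t}{|z_i(\bs x)|}\Big\}
\leq C\ell^3\big(\|w\|_\omega+t+e^{-\ell}\big).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\paragraph{Step 4: counting the inconsistent bits.} Fix this $\bs x$ and write
$z_i=z_i(\bs x)$. We have used at most $3n\leq\ell^{84}\theta^{-6}$ elements of
$\cl U$. Let $d_j=d(\bs x,\bs x+\epsilon(\bs u_j-\bs u_j'))$, and let $P_i$ be
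the fraction of indices $j$ with $\epsilon|b_i(\bs u_j-\bs u_j')|\geq|z_i|$.
Then
\begin{equation}
\label{eq:dj}
\textstyle\frac1n\sum_jd_j\leq4\theta\epsilon M+M\Av P_i .
\end{equation}
Let $S=\{i\in I:|z_i|\leq\epsilon/\theta\}$. Taking $w=0$ and
$t=\epsilon/\theta$ in~\eqref{eq:key} gives
$$
\#S/M\leq\Av\min\{1,\epsilon/(\theta|z_i|)\}\leq C\ell^3\epsilon/\theta .
$$
Since $\frac1n\sum_jb_i(\bs u_j-\bs u_j')^2\leq2$, a row $i\notin S$ has
$P_i\leq2\epsilon^2/z_i^2\leq2\theta^2\min\{1,\epsilon/(\theta|z_i|)\}$. These
rows contribute at most $C\ell^3\theta\epsilon$ to $\Av P_i$.

For $i\in S$, put $X_i=\bar b_i(\bs U)-\bb E[\bar b_i(\bs U)|Y]$.
By~\eqref{eq:dkw}, \eqref{eq:b} and the triangle inequality,
\begin{equation}
\label{eq:Pi}
P_i\leq\tfrac3D+2\,\bb P\big[2\epsilon|X_i|\geq|z_i|\big].
\end{equation}
Let $Z=(\lfloor\bar b_i(\bs U)/\theta\rfloor)_{i\in S}$. Each of its
coordinates takes at most $4D/\theta\leq e^{C\ell}$ values. As
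$\lambda\leq40\theta^3/(\epsilon M)$, we get
$\lambda H(Z)\leq C\lambda\ell\,\#S\leq C\ell^4\theta^2$. Consider the random
move $w=(\bs\alpha,\bs 0)$ with
$$
\alpha_{\bs u}=\bb P[\bs U=\bs u\,|\,Y,Z]-\bb P[\bs U=\bs u\,|\,Y].
$$
Then $v_i(w)=\bb E[\bar b_i(\bs U)|Y,Z]-\bb E[\bar b_i(\bs U)|Y]$, so that
$|X_i-v_i(w)|\leq\theta$ for $i\in S$.

This move has a small norm. Since $s_i^2\geq\sigma_i^2/2$, and since $v_i(w)=0$
when $\sigma_i=0$, the bound~\eqref{eq:pin} gives
$\bb E[\|\bs h(w)\|^2+\frac12\Av v_i(w)^2]\leq C\ell^4\theta^2$. Moreover,
$|v_i(w)|\leq2\sqrt2D\leq\sqrt n$ and
$\bb E\sum_{\bs u}\omega(\bs u)|\alpha_{\bs u}|\leq2\bb E\,\omega(\bs U)\leq10\ell$.
Hence $\bb E\|w\|_\omega\leq C\ell^2\theta$. Applying~\eqref{eq:key} to
$2\epsilon w$ with $t=2\epsilon\theta$,
$$
\Av\ind_{i\in S}\,\bb P\big[2\epsilon|X_i|\geq|z_i|\big]
\leq\bb E\Av\min\Big\{1,\frac{2\epsilon(|v_i(w)|+\theta)}{|z_i|}\Big\}
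\leq C\ell^5\theta\epsilon .
$$
The terms $3/D$ in~\eqref{eq:Pi} contribute $3\#S/(DM)\leq\theta\epsilon$. So
the right side of~\eqref{eq:dj} is at most $C\ell^5\theta\epsilon M$. At least
half of the indices have $\bs u_j\neq\bs u_j'$, and one of them has
$d_j\leq2C\ell^5\theta\epsilon M\leq\ell^6\theta\epsilon M$. This proves
Proposition~\ref{prop}.\qed

\subsection{Application to Sparse Vectors}
\label{sec:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cut the segment $[-\bs e_1,\bs e_1]$ into $\lceil M/r\rceil\leq2M/r$ equal
pieces. Each bit changes at most once along the segment, so the endpoints of
some piece differ in at most $r$ bits. Thus $\cl E^r\geq r/M$. Now set
$$
\ell=\ell_0+2\log\frac Mr,\qquad
\epsilon=\min\Big\{\frac14,\frac{Gr}{\ell^{20}M}\Big\},\qquad
\theta=\frac{r}{\ell^6\epsilon M}.
$$
It suffices to show $\cl E^r\geq\epsilon$, and we may assume $\epsilon>r/M$.
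Then $\ell^{14}/G\leq\theta\leq1$ and
$\log\frac1{\theta\epsilon}=6\log\ell+\log\frac Mr\leq\ell$. The number
$n_0=\ell^{84}\theta^{-6}$ satisfies $n_0\leq G^6\leq K$. Put
$k=\lfloor K/n_0\rfloor\geq K/(2n_0)$ and $m=\lfloor N/k\rfloor$.

Take $k$ disjoint blocks of $m$ coordinates, and consider the $m^k$ unit vectors
having one entry $k^{-1/2}$ in each block. Two of them that differ in at least
$k/2$ blocks are at distance at least $1$. At most $2^km^{k/2}$ of them differ
from a given one in fewer blocks. A greedy choice yields a $1$-separated set
$\cl U$ with $\log\#\cl U\geq\frac k2\log\frac m4$. Since
$m\geq\lfloor n_0N/K\rfloor$, we have $\log\frac m4\geq\max\{40,L\}$. So
$\log\#\cl U\geq20$ and, using $KL\geq rG^{10}\geq r\ell^{140}\theta^{-10}$,
$$
\log\#\cl U\geq\frac{KL\theta^6}{4\ell^{84}}\geq\frac{r}{\theta^4}
\geq\frac{\epsilon M}{\theta^3}.
$$
Proposition~\ref{prop} gives $\bs x$ and
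$\bs x'=\bs x+\epsilon(\bs u-\bs u')$ in $\bb B^N$, supported in a common set
of at most $n_0k\leq K$ indices, with $\|\bs x-\bs x'\|\geq\epsilon$ and
$d(\bs x,\bs x')\leq r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\cl E^{\rho M}\leq B\rho<\frac14$, Theorem~\ref{thm:main} gives
$G\leq CB\log^{20}(e/\rho)$. The assumption on $K$ makes $K^{1/6}$ larger than
this. Hence $KL/(\rho M)\leq(CB)^{10}\log^{200}(e/\rho)$, which is the lower
bound.

For completeness we recall the standard proof of the upper bound. Let all
entries of $\bs A$ and $\bs\tau$ be independent standard normal variables. One
row separates $\bs x$ from $\bs x'$ with probability $P$ equal to the angle
in~\eqref{eq:lift} divided by $\pi$, so $P\geq\|\bs x-\bs x'\|/(2\pi)$. The
relative deviation inequality of Vapnik and Chervonenkis~\cite{AS} states the
following for a class of events with growth function $\Pi$. Except with
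probability $4\Pi(2M)e^{-Mt^2/4}$, the probability $P$ and the frequency
$\hat P$ in $M$ independent trials satisfy $P-\hat P\leq t\sqrt P$ for all
events of the class. This implies $P\leq2\hat P+t^2$.

For $\bs x$ ranging over a fixed $K$-dimensional subspace, the events
$\{(\bs a,\tau):\scp{\bs a}{\bs x}\geq\tau\}$ have VC dimension at most $K$. By
Sauer's lemma, the separation events have
$\Pi(2M)\leq\binom NK^2(2eM/K)^{2K}$. For
$M\geq C\frac K\rho\log\frac{eN}{K\rho}$ we may thus take $t^2=\rho/20$, and
with positive probability $\cl E^{\rho M}\leq2\pi(2+\frac1{20})\rho\leq13\rho$.
\end{proof}

\subsection{Strict Consistency for Flat or Dithered Designs}
\label{sec:strict}

We prove Theorem~\ref{thm:strict}. Let $k=\lfloor K/2\rfloor$ in case (a) and
$k=K$ in case (b), and let $m=\lfloor N/k\rfloor$. Let $\bs U$ have one entry
$\pm k^{-1/2}$ in each of $k$ disjoint blocks of $m$ coordinates, with uniform
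independent positions and signs. Suppose that the worst-case error is less than
$\epsilon$, and that $\bs x+\epsilon\bs U$ always lies in $\cl K$. Two values of
$\bs U$ giving the same quantized image of $\bs x+\epsilon\bs U$ then differ in
fewer than $k/2$ blocks. So each image has probability at most
$2^k(2m)^{-k/2}$, and
\begin{equation}
\label{eq:ent-low}
H(\text{quantized image of }\bs x+\epsilon\bs U)\geq\tfrac k2\log\tfrac m2 .
\end{equation}
Put $\nu_i=\|\bs a_i\|/\sqrt N$; zero rows can be ignored. We have
$\bb E\scp{\bs a_i}{\bs U}^2\leq2\nu_i^2$. With $H_2$ the binary entropy
function, Chebyshev's inequality gives
\begin{equation}
\label{eq:ent-up}
\int_{\bb R}H\big(\ind_{\epsilon\scp{\bs a_i}{\bs U}\geq t}\big)\,dt
\leq\int_{\bb R}H_2\big(\min\{\tfrac12,2\epsilon^2\nu_i^2/t^2\}\big)\,dt
\leq C\epsilon\nu_i .
\end{equation}

In case (b), take $\bs x=\bs 0$ and $\epsilon\leq1$. The $i^{\rm th}$ output is
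determined by the bits in~\eqref{eq:ent-up} with $t\in\delta\bb Z-\xi_i$. Its
entropy, averaged over $\xi_i$, is thus at most $C\epsilon\nu_i/\delta$. As
$\sum_i\nu_i\leq M$, Markov's inequality and~\eqref{eq:ent-low} give
$\bb P[\cl E_\delta<\epsilon]\leq C\epsilon M/(\delta KL)$, as required.

In case (a), take $\epsilon\leq\frac12$ and
$\bs x=\frac1{4\sqrt k}\sum_{j\leq k}\phi_j\bs e_{l_j}$, with independent
standard normal $\phi_j$ and uniform indices $l_j$. Then
$\|\bs x\|\leq\frac12$ with probability at least $\frac34$. Given the indices,
$\scp{\bs a_i}{\bs x}$ is normal. By Chernoff's bound, its variance is at least
$\nu_i^2/32$ except with probability $e^{-k/(8\mu)}\leq k/M$. Outside this
exception, $\tau_i-\scp{\bs a_i}{\bs x}$ has density at most $3/\nu_i$.
Averaging over $\bs x$ and using~\eqref{eq:ent-low} and~\eqref{eq:ent-up}, we
find $\frac38k\log\frac m2\leq C\epsilon M+k$. For $N\geq CK$, this forces
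$\epsilon\geq cKL/M$.\qed

\subsection{A Structured Design for $2$-Sparse Vectors}
\label{sec:two}

We prove Theorem~\ref{thm:two}. By~\cite{ABK}, there is a matrix with
$O(K^2\log N)$ rows whose signs determine the support of every $K$-sparse
vector. We include it with $K=2$. It remains to treat two vectors supported in
the same pair $\{j,l\}$ of distinct indices.

Let $Q=2\lceil\pi/(2\epsilon)\rceil$, and consider the $Q$ nonzero numbers
$\lambda=\tan((t+\frac12)\pi/Q)$, $t=0,\dots,Q-1$. The lines
$\lambda x_j+x_l=0$ cut the plane into sectors of angle $\pi/Q\leq\epsilon$. It
therefore suffices that, for all $j\neq l$ and each such $\lambda$, some row has
entries in ratio $\lambda$ in columns $j$ and $l$.

Set $k=2+\lceil\sqrt{\log Q}\rceil$ and
$m=\lceil\max\{(kQ)^{1/(k-2)},(\log_2N)^{1/k}\}\rceil$, and let
$\cl P=\{0,\dots,m-1\}^k$. The squared norm takes at most $km^2$ values on
$\cl P$, and $m^{k-2}/k\geq Q$. So there is a set $\cl V\subset\cl P$ of $Q$
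points of equal norm. Label its points $\bs v$ bijectively with the $Q$ numbers
above, written $\lambda_{\bs v}$. As $2^{\#\cl P}\geq N$, we can choose distinct
subsets $\cl P_1,\dots,\cl P_N$ of $\cl P$. For each $\bs y\in\cl P-\cl V$,
include the row with entries
$$
a_{\bs y,j}=\prod_{\bs v\in\cl V:\ \bs y+\bs v\in\cl P_j}\lambda_{\bs v},
$$
and the row of their reciprocals. This makes at most
$2(2m)^k\leq(Q+\log N)e^{C\sqrt{\log Q}}$ rows.

Given $j\neq l$ and $\bs v\in\cl V$, let $\bs p$ minimize $\scp{\bs v}{\cdot}$
over the symmetric difference $\cl P_j\triangle\cl P_l$, and put
$\bs y=\bs p-\bs v$. Any other $\bs v'\in\cl V$ has
$\scp{\bs v}{\bs v'}<\|\bs v\|^2$. Hence
$\scp{\bs v}{\bs y+\bs v'}<\scp{\bs v}{\bs p}$, and
$\bs y+\bs v'\notin\cl P_j\triangle\cl P_l$. All factors but one cancel, so
$a_{\bs y,j}/a_{\bs y,l}=\lambda_{\bs v}^{\pm1}$. One of the two rows indexed by
$\bs y$ has the required ratio.\qed

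\appendix

\section{Proof of Lemma~\ref{lem:key}}
\label{app}

We keep the notation of Sec.~\ref{sec:packing}. The point $\bs x$ will be an
approximate maximizer of $\prod_{i\in I}|z_i(\bs x)|$, in the following sense.
Put $p=1-1/\ell$. Call $\bs x$ \emph{$(W,g,\omega)$-stable} if no $z_i(\bs x)$
vanishes and
$$
\Psi_{\bs x}(w):=\Av\log\Big|1+\frac{v_i(w)}{z_i(\bs x)}\Big|
\leq W\|w\|_\omega^p+g\qquad\text{for all moves }w.
$$
Stability is preserved when $\omega$ increases. We show that it
implies~\eqref{eq:key} when $g$ is small. We then show that $g$ can be halved
using few new elements of $\cl U$, at the price of an \emph{additive} increase
of $W$.

\subsection{Smoothing by Cauchy Variables}

We use repeatedly that $y\mapsto y^p$ is concave and subadditive on
$[0,\infty)$, that $\Av1\leq1$, and that
\begin{equation}
\label{eq:p}
\log(1+y)\leq2y^p\quad(y\geq0),\qquad y^p\leq e^3y\quad(y\geq e^{-3\ell}).
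\end{equation}
For real $z,v$, and for $y\geq|v|$, $g\geq0$ and $0<\beta\leq1$, we also have
\begin{equation}
\label{eq:elem}
|z+v+\ii\beta(y+g)|\geq\tfrac{\beta}{\sqrt2}(|z+v|+y+g)
\geq\tfrac\beta3(|z|+y+g),
\end{equation}
because $|z+v|+y\geq\max\{|z|,y\}$.

Let $\zeta$ be a standard Cauchy variable. For $a\in\bb R$ and $b>0$,
\begin{equation}
\label{eq:cauchy}
\bb E\log|a+b\zeta|=\log|a+\ii b|,\qquad
\bb E|a+b\zeta|^{\pm p}\leq\ell\,|a+\ii b|^{\pm p}.
\end{equation}
Indeed, these expectations are Poisson integrals at $a+\ii b$. The second one
equals ${\rm Re}\,(b-\ii a)^{\pm p}/\cos(\pi p/2)$, and
$\cos(\pi p/2)\geq1/\ell$. Recall also that a combination $\sum c_j\zeta_j$ of
independent standard Cauchy variables has the law of $(\sum|c_j|)\zeta$.

Let $\bs\varphi=n^{-1/2}\sum_{j=1}^n(\phi_j\bs u_j+\phi_j'\bs u_j')\in V$ and
$\bs\chi=\bs\varphi/|\phi_0|$, where $\phi_0,\phi_j,\phi_j'$ are independent
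standard normal variables. By the definition of $s_i$, each $b_i(\bs\varphi)$ is
standard normal, so each $b_i(\bs\chi)$ is standard Cauchy. We have
$\bb E\|\bs\varphi\|^2=2$ and, by Cauchy--Schwarz,
$\bb E\max_i|b_i(\bs\varphi)|\leq\sqrt{2n}$. Hence
$\bb E\|(\bs 0,\bs\varphi)\|_\omega\leq4$, and
\begin{equation}
\label{eq:chi}
\bb E\|(\bs 0,\bs\chi)\|_\omega^p\leq4\,\bb E|\phi_0|^{-p}\leq4\ell .
\end{equation}
Below, $\zeta,\zeta'$ are standard Cauchy, and $\zeta,\zeta',\bs\chi$ are
independent of each other and of everything else.

\begin{lemma}
\label{lem:load}
Let $\bs x$ be $(W,g,\omega)$-stable, with $0\leq W\leq5\ell$ and
$\frac12e^{-\ell}\leq g\leq1$. For all moves $w$ and all $t\geq0$,
$$
\Av\min\Big\{1,\frac{|v_i(w)|+t}{|z_i(\bs x)|}\Big\}
\leq C\ell^3(\|w\|_\omega+t+g).
$$
\end{lemma}
\begin{proof}
Put $y_i=(|v_i(w)|+t)/|z_i(\bs x)|$ and $R=\|w\|_\omega+t+g$. For $0<s\leq1$,
apply stability to the move $s^{-1}(\zeta w+(\bs 0,t\bs\chi))$ and take
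expectations. By~\eqref{eq:cauchy}, \eqref{eq:chi} and~\eqref{eq:p},
$$
\tfrac12\Av\log(1+y_i^2/s^2)\leq5W\ell\,(R/s)^p+g\leq C\ell^2R/s .
$$
So $\Av\ind_{y_i\geq s}\leq C\ell^2R/s$. Integrating over $s\in[g,1]$ gives
$\Av\min\{1,y_i\}\leq g+C\ell^2R\log(1/g)$.
\end{proof}

\subsection{The Halving Step}

Set $\beta=\ell^{-3}$ and $\kappa=\lceil\ell^{26}\theta^{-2}\rceil$.

\begin{lemma}
\label{lem:halve}
Let $\bs x$ be $(W,g,\omega)$-stable, with $0\leq W\leq5\ell$ and
$e^{-\ell}\leq g\leq1$. There are weights $\omega'$ with
$\bb E\,\omega'(\bs U)\leq\bb E\,\omega(\bs U)+3$ and a
$(W+3,g/2,\omega')$-stable point $\bs x'$ such that $\bs x'-\bs x$ lies in the
span of $V$ and of at most $\kappa$ elements of $\cl U$. Moreover,
$\|\bs x'-\bs x\|\leq C_1g$ for an absolute constant $C_1\geq1$.
\end{lemma}

\begin{proof}
\emph{New weights.} Write $z_i=z_i(\bs x)$, $\gamma_i=1+1/(g+|z_i|)$ and
$\Gamma=\Av\gamma_i$. Lemma~\ref{lem:load} with $w=0$ and $t=g$ gives
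$\Gamma\leq C\ell^3$. We raise the weight of the elements of $\cl U$ to which
nearby hyperplanes respond strongly:
$$
\omega'(\bs u):=\omega(\bs u)+\Gamma^{-1}\Av\gamma_i
\big(\bar b_i(\bs u)^2+D^2\,\ind_{\bar b_i(\bs u)\neq b_i(\bs u)}\big).
$$
By~\eqref{eq:b}, the mean weight increases by at most $3$. In the rest of the
proof, $\|w\|$ stands for $\|w\|_{\omega'}$.

\medskip
\emph{An optimal move.} The function $\Psi_{\bs x}(w)-(W+1)\|w\|^p$ is upper
semicontinuous, vanishes at $0$, and is at most $g-\|w\|^p$. So it has a
maximizer $w^*=(\bs\alpha,\bs y)$, and $\|w^*\|\leq g^{1/p}\leq g$. Put
$$
v_i^*=v_i(w^*),\qquad z_i^*=z_i+v_i^*\neq0,\qquad m_i=|v_i^*|+g .
$$
By maximality and subadditivity, every move $w'$ satisfies
$\Av\log|1+v_i(w')/z_i^*|\leq(W+1)\|w'\|^p$. Given a move $w$, apply this to
$w'=w+\beta(\zeta w+\zeta'w^*+(\bs 0,g\bs\chi))$ and take expectations. With
$R_i(v):=|z_i^*+v+\ii\beta(|v|+m_i)|$, we obtain from
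\eqref{eq:cauchy}, \eqref{eq:chi} and~\eqref{eq:p}
\begin{align}
\Av\log\frac{R_i(v_i(w))}{|z_i^*|}
&\leq(W+1)\big[(1+\ell\beta^p)\|w\|^p+5\ell(\beta g)^p\big]\nonumber\\
&\leq(W+2)\|w\|^p+C_2\,g/\ell ,\label{eq:opt}
\end{align}
with $C_2$ absolute. By~\eqref{eq:elem}, for all real $v$,
\begin{equation}
\label{eq:R}
R_i(v)\geq\tfrac\beta3(|z_i|+m_i)\geq\beta/(3\gamma_i).
\end{equation}

\emph{Making the move sparse.} Let $\Lambda=g/\theta$. By~\eqref{eq:norm},
$\sum_{\bs u}|\alpha_{\bs u}|\leq\sum_{\bs u}\omega'(\bs u)|\alpha_{\bs u}|\leq\Lambda$.
Make $\kappa$ independent draws. Each draw selects $\bs u$ with probability
$|\alpha_{\bs u}|/\Lambda$, and selects nothing with the remaining probability.
Let $\hat\alpha_{\bs u}$ be $\sign(\alpha_{\bs u})\Lambda/\kappa$ times the
number of selections of $\bs u$, so that
$\bb E\hat{\bs\alpha}=\bs\alpha$. Put $\hat w=(\hat{\bs\alpha},\bs y)$,
$\hat{\bs h}=\bs h(\hat w)$ and $\Delta_i=v_i(\hat w)-v_i^*$. Let $T$ be the set
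of $i\in I$ with $\bar b_i(\bs u)\neq b_i(\bs u)$ for some selected $\bs u$.

We have
$\bb E\Delta_i^2\leq\frac\Lambda\kappa\sum_{\bs u}|\alpha_{\bs u}|\,\bar b_i(\bs u)^2$,
so the definition of $\omega'$ gives
$\Av\gamma_i\bb E\Delta_i^2\leq\Gamma\Lambda^2/\kappa$. Cauchy--Schwarz yields
the first of the bounds
\begin{equation}
\label{eq:sample}
\Av\gamma_i\,\bb E|\Delta_i|\leq\frac{\Gamma\Lambda}{\sqrt\kappa}\leq\frac{Cg}{\ell^{10}},
\qquad
\Av\gamma_i\,\bb P[i\in T]\leq\frac{\kappa\Gamma}{D^2},
\qquad
\bb E\|\hat{\bs h}\|\leq g+\frac\Lambda{\sqrt\kappa}\leq2g .
\end{equation}
The second follows from a union bound over the draws and the definition of
$\omega'$. The third holds because the elements of $\cl U$ have unit norm.
Define
$$
\bs x':=\bs x+\hat{\bs h}+\beta^3(\zeta\hat{\bs h}+g\bs\chi).
$$
For a suitable absolute $C_1$, we have $\|\bs x'-\bs x\|\leq C_1g$ with
probability at least $\frac12$.

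Write $z_i'=z_i(\bs x')$ and $\hat v_i=b_i(\hat{\bs h})$. For $i\notin T$ we
have $\hat v_i=v_i^*+\Delta_i$, whereas for $i\in T$ the number $\hat v_i$ may
be arbitrarily large. Given the draws,
$z_i'=z_i+\hat v_i+\beta^3(|\hat v_i|+g)\zeta_i$ with $\zeta_i$ standard Cauchy.
In particular $z_i'\neq0$ almost surely. Whatever the value of $\hat v_i$,
\eqref{eq:elem} gives
\begin{equation}
\label{eq:Rp}
R_i':=|z_i+\hat v_i+\ii\beta^3(|\hat v_i|+g)|\geq\beta^3/(3\gamma_i).
\end{equation}

\emph{Comparing $\bs x'$ with the optimum.} Let $w$ be any move and
$v=v_i(w)$. We bound
$$
E_i:=\log\frac{|z_i'+v|}{|z_i'|}-\log\frac{R_i(v)}{|z_i^*|}.
$$
For $i\notin T$, we use $|z_i'+v|\leq R_i(v)+|z_i'-z_i^*|$ and~\eqref{eq:R} to
get a bound free of $w$:
$$
E_i\leq\delta_i:=\log\Big(1+\frac{3|z_i'-z_i^*|}{\beta(|z_i|+m_i)}\Big)
+\log\frac{|z_i^*|}{|z_i'|}.
$$
For $i\in T$, we use $|z_i^*|\leq R_i(v)+|v|$ and
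$|v|\leq\sqrt n\,\|w\|/\theta$. With~\eqref{eq:p} and~\eqref{eq:R},
$$
E_i\leq\log\Big(1+\frac{|v|}{|z_i'|}\Big)+\log\Big(1+\frac{|v|}{R_i(v)}\Big)
\leq Q_i\|w\|^p,\qquad
Q_i:=\frac{2\sqrt n}\theta\Big(|z_i'|^{-p}+\frac{3\gamma_i}\beta\Big).
$$
Set $Q=\Av\ind_{i\in T}Q_i$ and $g'=C_2g/\ell+\Av\ind_{i\notin T}\delta_i$.
Adding~\eqref{eq:opt}, we find that, simultaneously for all moves,
\begin{equation}
\label{eq:new}
\Psi_{\bs x'}(w)\leq(W+2+Q)\|w\|^p+g'.
\end{equation}
Taking $w=0$ shows that $g'\geq0$.

\medskip
\emph{Estimating $Q$ and $g'$.} By~\eqref{eq:cauchy} and~\eqref{eq:Rp}, the mean
of $|z_i'|^{-p}$ given the draws is at most $3\ell^{10}\gamma_i$.
So~\eqref{eq:sample} gives
$$
\bb E\,Q\leq C\,\frac{\sqrt n}{\theta}\,\ell^{10}\,\frac{\kappa\Gamma}{D^2}
\leq\frac{C\ell^{40}}{\theta^3D}=\frac C\ell .
$$
Now let $i\notin T$. Then $|z_i^*|\leq R_i'+|\Delta_i|$. Given the draws, the
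second term of $\delta_i$ has mean
$$
\log(|z_i^*|/R_i')\leq|\Delta_i|/R_i'\leq3\ell^9\gamma_i|\Delta_i| .
$$
By~\eqref{eq:sample}, these terms contribute at most $Cg/\ell$ to $\bb E\,g'$.
For the first term, note that
$|z_i'-z_i^*|\leq(|\Delta_i|+\beta^3m_i)(1+|\zeta_i|)$. By~\eqref{eq:p}
and~\eqref{eq:cauchy}, its mean given the draws is at most $4\ell\,y_i^p$, where
$$
y_i:=\frac{3(|\Delta_i|+\beta^3m_i)}{\beta(|z_i|+m_i)}
\leq3\ell^3\gamma_i|\Delta_i|+3\ell^{-6}\min\Big\{1,\frac{m_i}{|z_i|}\Big\}.
$$
Lemma~\ref{lem:load}, applied with $\omega'$, $w^*$ and $t=g$, gives
$\Av\min\{1,m_i/|z_i|\}\leq C\ell^3g$. Together with~\eqref{eq:sample}, this
shows $\Av\bb E\,y_i\leq Cg/\ell^3$. By concavity and~\eqref{eq:p},
$\Av\bb E\,y_i^p\leq Cg/\ell^3$ as well. Altogether, $\bb E\,g'\leq Cg/\ell$.

By Markov's inequality, $Q\leq1$ and $g'\leq g/2$ except with probability
$C/\ell<\frac12$. Some outcome therefore satisfies both these inequalities and
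$\|\bs x'-\bs x\|\leq C_1g$. For this outcome, \eqref{eq:new} is the required
stability.
\end{proof}

\subsection{Iteration}

It remains to find a starting point. The vector $\bs x_0=\bs\varphi/12\in V$ has
norm at most $\frac14$ with probability at least $\frac79$. Each
$z_i=z_i(\bs x_0)$ is normal with standard deviation $\frac1{12}$, so
$\bb E|z_i|^{-1/2}\leq C$. Fix an outcome with $\|\bs x_0\|\leq\frac14$ and
$\Av|z_i|^{-1/2}\leq C_3$, where $C_3\geq1$ is absolute. For $0<t\leq1$,
$$
\log\Big|1+\frac v{z_i}\Big|
\leq\log\Big(1+\frac t{|z_i|}\Big)+\log\Big(1+\frac{|v|}t\Big)
\leq\sqrt{\frac t{|z_i|}}+\frac{2|v|^p}t .
$$
Since $\Av|v_i(w)|^p\leq\|w\|_\omega^p$, the point $\bs x_0$ is
$(2/t,C_3\sqrt t,\omega)$-stable with $\omega\equiv1$. Choose the absolute
constant $t$ so that $g_0:=C_3\sqrt t=1/(8C_1)$.

Apply Lemma~\ref{lem:halve} as long as $g\geq e^{-\ell}$. This takes at most
$3\ell/2$ steps. Throughout, $W\leq2/t+9\ell/2\leq5\ell$ and
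$\bb E\,\omega(\bs U)\leq1+9\ell/2\leq5\ell$. The final point $\bs x$ uses at
most $3\ell\kappa/2\leq n$ elements of $\cl U$ besides $V$, and
$\|\bs x\|\leq\frac14+2C_1g_0=\frac12$. It is stable with
$\frac12e^{-\ell}\leq g<e^{-\ell}$, so Lemma~\ref{lem:load}
gives~\eqref{eq:key}.\qed

\end{document}
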